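\documentclass{amsart}
\usepackage{amssymb}
\usepackage[a4paper,left=2.25cm,right=2.25cm,top=3cm,bottom=3cm]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Tor}{Tor}

\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}

\title[]{Macdonald structure constants, collisions of points and hook rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the structure constants of Macdonald polynomials are local invariants of a Cohen--Macaulay sheaf, supported on the variety of collisions of two finite subschemes of the plane. This gives a criterion, in terms of dimensions, for Stanley's positivity conjecture to hold for a given triple of partitions. It also gives unconditional positivity for triangular partitions at negative values of the Jack parameter. We then prove that a formula for Jack structure constants by products of hooks can need superpolynomially more terms than there are Knutson--Tao puzzles. Stanley's conjecture is not proved in general: we show that the criterion fails for some triples.
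\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Littlewood--Richardson coefficients $c^{\lambda}_{\mu\nu}$ are intersection numbers on a Grassmannian, and Hall polynomials count extensions of finite abelian $p$-groups. Both can also be computed by tilings. For the first there are the puzzles of Knutson, Tao and Woodward \cite{ktw}. For the second there are the lattice models of Wheeler and Zinn-Justin \cite{wzj} and the honeycombs of Zinn-Justin \cite{zj}. Both families are specializations of the Macdonald structure constants
\begin{align*}
P_{\mu}(x;q,t)P_{\nu}(x;q,t)=\sum_{\lambda}f^{\lambda}_{\mu\nu}(q,t)P_{\lambda}(x;q,t),
\end{align*}
and it is asked in \cite{wzj} whether puzzles can reach these numbers and their Jack limit. Formulae with signs exist, such as the alcove walk rule of Yip \cite{yip}, and there is a lattice model for skew Macdonald functions \cite{gg}.

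The central problem is positivity. Let $g^{\lambda}_{\mu\nu}(\alpha)=\langle J_{\mu}J_{\nu},J_{\lambda}\rangle$, where the $J$'s are Jack polynomials in integral form. Stanley conjectured that $g^{\lambda}_{\mu\nu}\in\mathbb{N}[\alpha]$. He also conjectured that when $c^{\lambda}_{\mu\nu}=1$ it is a product of $|\lambda|$ upper and $|\lambda|$ lower hooks \cite[Conjectures 8.3 and 8.5]{sta}. Cases of multiplicity one are treated in \cite{sta,naq,mw,am}. For higher multiplicities, Mickler has proposed that $g^{\lambda}_{\mu\nu}$ is a signed sum of products of hooks \cite{mic1,mic2}.

\subsection{Description of the paper}

Let two disjoint finite subschemes $A,B$ of the plane move, and record the limit of the triple $(A,B,A\cup B)$. These limits form an irreducible variety $Z$ inside a product of three Hilbert schemes. The torus-fixed points of that product are triples of partitions.

Theorem \ref{thm-sheaf} constructs a Cohen--Macaulay sheaf with support $Z$ whose class at $(\mu,\nu,\lambda)$ is the Macdonald structure constant in integral form. It holds for all triples and both parameters. In the Jack limit, $g^{\lambda}_{\mu\nu}$ is the multidegree of $Z$ itself, and the upper and lower hooks are the degrees of local coordinates.

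We draw two positivity statements from it. Theorem \ref{thm-bal} concerns triples at which the attracting and repelling sets of $Z$ have dimension at most $|\lambda|$. For these, $g^{\lambda}_{\mu\nu}$ is a sum, without signs, of products of $|\lambda|$ upper and $|\lambda|$ lower hooks, and $f^{\lambda}_{\mu\nu}(q,t)\geq0$ for $0<q,t<1$. Theorem \ref{thm-tri} needs no hypothesis on dimensions. It proves that $f^{\lambda}_{\mu\nu}(t^{-\gamma},t)$ is positive, unless it vanishes identically, whenever the three partitions are triangular of slope $\gamma$.

The remaining two results are obstructions. Theorem \ref{thm-unbal} shows that the hypothesis of Theorem \ref{thm-bal} fails for some triple with $|\lambda|=12$, and that the excess of dimension can grow linearly. Theorem \ref{thm-hook} addresses the question of \cite{wzj} for hook weights. It exhibits triples with at most $\sqrt{b!}$ puzzles for which every expansion in products of hooks has at least $2^{b^2-O(b\log b)}$ terms. Hence no such rule can assign polynomially many terms to each puzzle.

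These results fall short of the two main goals in this area. We do not prove Stanley's conjecture for all triples, and we do not give a tiling rule for $f^{\lambda}_{\mu\nu}(q,t)$.

\subsection{General approach}

The link between Hilbert schemes and symmetric functions is due to Grojnowski and Nakajima in cohomology \cite{gro,nak}, and to Haiman in $K$-theory \cite{hai1,hai2}. In Haiman's theory the product of symmetric functions is induction from a Young subgroup. The first step is to notice that the kernel of this functor is resolved by a Koszul complex, because a certain fibre product is a complete intersection. The convolution kernel of Maulik, Shen and Yin on compactified Jacobians \cite{msy} is a close analogue.

The second step degenerates $Z$, near a fixed point, into the product of its attracting and repelling sets. This is a local form of a construction of Drinfeld \cite{dri}. Our condition on dimensions is modelled on the hyperbolic semismallness of \cite{bfn}. The lower bound for hook rules comes from evaluating an identity of Carlsson and Okounkov \cite{co} near $\alpha=-1$.

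\subsection{Notation and conventions}

We follow \cite[Chapter VI]{mac}. A box $s$ of a partition has arm $a=a(s)$ and leg $l=l(s)$, and $\eta(\lambda)=\sum_{s}l(s)$. The integral form is $J_{\lambda}=c_{\lambda}P_{\lambda}$, and we put
\begin{align*}
c_{\lambda}=\prod_{s\in\lambda}(1-q^{a}t^{l+1}),\qquad
c'_{\lambda}=\prod_{s\in\lambda}(1-q^{a+1}t^{l}),\qquad
G^{\lambda}_{\mu\nu}(q,t)=\langle J_{\mu}J_{\nu},J_{\lambda}\rangle_{q,t}=c_{\mu}c_{\nu}c'_{\lambda}\,f^{\lambda}_{\mu\nu}(q,t).
\end{align*}
Throughout, $|\mu|=k$, $|\nu|=m$ and $|\lambda|=n=k+m$. The three diagrams together have $2n$ boxes, which we call the boxes of the triple. The Jack limit is
\begin{align}
\label{jack-limit}
G^{\lambda}_{\mu\nu}(e^{-\alpha\epsilon},e^{-\epsilon})=\epsilon^{2n}g^{\lambda}_{\mu\nu}(\alpha)+O(\epsilon^{2n+1}).
\end{align}
The upper and lower hooks of a box are $h^{*}(s)=(a+1)\alpha+l$ and $h_{*}(s)=a\alpha+l+1$. The squared norm of the Jack polynomial $J_{\lambda}$ is $j_{\lambda}=\prod_{s\in\lambda}h^{*}(s)h_{*}(s)$. The value $g^{\lambda}_{\mu\nu}(1)$ is a positive multiple of $c^{\lambda}_{\mu\nu}$.

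A triple has $4n$ hooks. A \emph{hook monomial} is the product of any $2n$ of them; the two hooks of one box may both occur. The staircase $(b,b-1,\dots,1)$ is denoted $\delta_b$.

\section{Macdonald structure constants from collisions of points}

\subsection{Hilbert schemes}

Let $H_n$ be the Hilbert scheme of ideals of colength $n$ in $\CC[x,y]$. It is smooth of dimension $2n$ and projective over the symmetric power of $\CC^2$. The ideals supported at one given point form a variety of dimension $n-1$ \cite{nak}.

The torus $T=(\CC^{*})^2$ acts so that $x$ has degree $q$ and $y$ has degree $t^{-1}$. Its fixed points are the monomial ideals $I_{\lambda}$, where the monomials $x^{j-1}y^{i-1}$, $(i,j)\in\lambda$, form a basis of the quotient. The cotangent space at $I_{\lambda}$ has degrees
\begin{align}
\label{cotangent}
q^{a+1}t^{l}\quad\text{and}\quad q^{-a}t^{-l-1},\qquad s\in\lambda.
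\end{align}

Let $X_n$ be the reduced fibre product of $H_n$ and $(\CC^2)^n$ over the symmetric power. We use three results of Haiman \cite{hai1}.
\begin{enumerate}[{\bf 1.}]
\item $X_n$ is Cohen--Macaulay and irreducible, and it is finite and flat of degree $n!$ over $H_n$.
\item The coordinate ring of its fibre over $I_{\lambda}$ is a graded $S_n$-module with Frobenius characteristic $t^{-\eta(\lambda)}J_{\lambda}[X/(1-t)]$. Here the brackets replace each power sum $p_r$ by $p_r/(1-t^r)$.
\item Let $D\subset(\CC^2)^n$ be the open set where none of the first $k$ points equals one of the last $m$. Over $D$, the union of subschemes identifies $X_k\times X_m$ with $X_n$.
\end{enumerate}

\begin{defn}
Put $\HH=H_k\times H_m\times H_n$. The \emph{collision variety} $Z\subset\HH$ is the closure of the set of triples $(I,J,I\cap J)$ in which $I$ and $J$ have disjoint supports. A triple of partitions is a \emph{collision} if the point $p=(I_{\mu},I_{\nu},I_{\lambda})$ lies on $Z$.
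\end{defn}

The variety $Z$ is irreducible of dimension $2n$, which is half that of $\HH$. Each point $(I,J,K)$ of $Z$ satisfies $IJ\subset K\subset I\cap J$, since these conditions are closed.

\subsection{Local classes}
\label{sec-local}

Fix $p=(I_{\mu},I_{\nu},I_{\lambda})$. On a $T$-stable affine neighbourhood of $p$, choose homogeneous local coordinates $u_s,v_s$, indexed by the boxes of the triple, with the respective degrees \eqref{cotangent}. For an equivariant coherent sheaf $\mathcal{F}$ on $\HH$, set
\begin{align*}
K_p(\mathcal{F})=\sum_i(-1)^i\ch\Tor_i(\mathcal{F}_p,\CC)\in\ZZ[q^{\pm1},t^{\pm1}].
\end{align*}

Assign a positive integer order to each coordinate. The resulting filtration turns the stalk $\mathcal{F}_p$ into a finitely generated graded module $\gr\mathcal{F}$ over $S=\CC[u,v]$, of the same dimension. A graded free resolution of $\gr\mathcal{F}$ lifts to a free resolution of the completed stalk, with generators of the same degrees. Therefore $K_p(\mathcal{F})$ is the $K$-polynomial of $\gr\mathcal{F}$, and the theory of multidegrees \cite[Chapter 8]{ms} applies.

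In particular, if $\mathcal{F}$ has dimension at most $2n$, then
\begin{align*}
K_p(\mathcal{F})(e^{-\alpha\epsilon},e^{-\epsilon})=\epsilon^{2n}[\mathcal{F}]_p(\alpha)+O(\epsilon^{2n+1}).
\end{align*}
The multidegree $[\mathcal{F}]_p$ depends only on the $2n$-dimensional cycle of $\mathcal{F}$, and is additive in that cycle. With this normalization the coordinate $u_s$ has \emph{weight} $h^{*}(s)$, and $v_s$ has weight $-h_{*}(s)$.

We also use the following consequence of Gr\"obner degeneration. Let $Y$ be a $T$-stable subvariety of codimension $d$ in an affine space, homogeneous for some positive grading. Then the multidegree of $Y$ is a non-empty sum of products of the weights of $d$ distinct coordinates. If the grading is the standard one, the number of terms, counted with repetition, is the degree of $Y$.

\subsection{Attracting and repelling sets}

Let $\xi$ be a one-parameter subgroup of $T$, and write $\xi(w)\in\ZZ$ for the induced degree of a homogeneous function $w$. Assume that no coordinate at $p$ has $\xi$-degree zero. Split the coordinates into $w_{+}$ and $w_{-}$ according to sign, so that $\operatorname{Spec}S=V^{+}\times V^{-}$.

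Let $Y$ be a closed $T$-stable subvariety through $p$. Let $Y^{+}$ be the set of $z\in Y$ such that $\xi(\tau)z\to p$ as $\tau\to0$, and define $Y^{-}$ in the same way with $\tau\to\infty$. By the theorem of Bia{\l}ynicki-Birula, the coordinates $w_{\pm}$ identify $\HH^{\pm}$ with $V^{\pm}$. Expand each homogeneous equation $F$ of $Y$ as a power series in the coordinates. Then $Y^{+}$ is cut out in $V^{+}$ by the polynomials $F(w_{+},0)$, and $Y^{-}$ is cut out in $V^{-}$ by the polynomials $F(0,w_{-})$.

\begin{lem}
\label{lem-degen}
Give each coordinate $w$ the order $|\xi(w)|$. Then the support of $\gr\OO_Y$ is contained in $Y^{+}\times Y^{-}$.
\end{lem}

\begin{proof}
Let $F$ be a homogeneous equation of $Y$ with $F(w_{+},0)\neq0$, and put $d=\xi(F)>0$. A monomial $M_{+}M_{-}$ of $F$ satisfies $\xi(M_{+})-|\xi(M_{-})|=d$, so its order is $d+2|\xi(M_{-})|$. The initial form of $F$ is therefore $F(w_{+},0)$, and this polynomial annihilates $\gr\OO_Y$. The same argument applies to $F(0,w_{-})$.
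\end{proof}

\subsection{Structure constants from a Cohen--Macaulay sheaf}

Let $W\subset X_k\times X_m\times X_n$ be the subscheme on which the projections of $X_k\times X_m$ and of $X_n$ to $(\CC^2)^n$ agree. It is defined by $2n$ equations. The group $\Gamma=S_k\times S_m$ acts diagonally on $W$, and the finite map $\pi:W\to\HH$ is invariant. Define $\KK$ to be the part of $\pi_{*}\OO_W$ on which $\Gamma$ acts by the sign character.

\begin{thm}
\label{thm-sheaf}
The sheaf $\KK$ is Cohen--Macaulay. Its support is $Z$, and it has length one at the generic point of $Z$. At every fixed point $p=(I_{\mu},I_{\nu},I_{\lambda})$,
\begin{align}
\label{K-formula}
K_p(\KK)=(-1)^n\,t^{-n-\eta(\mu)-\eta(\nu)-\eta(\lambda)}\,G^{\lambda}_{\mu\nu}(q,t).
\end{align}
Consequently $g^{\lambda}_{\mu\nu}(\alpha)=(-1)^n[Z]_p(\alpha)$.
\end{thm}

The last assertion follows from the others and \eqref{jack-limit}. We prove the others in four steps.

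\subsubsection{Dimension count}

Stratify $(\CC^2)^n$ by the pattern of coincidences among the points. Consider a cluster made of $k_i$ of the first $k$ points and $m_i$ of the last $m$. Its contribution to the dimension of the part of $W$ over the stratum is
\begin{align*}
2+\max(k_i-1,0)+\max(m_i-1,0)+(k_i+m_i-1).
\end{align*}
This equals $2(k_i+m_i)$ if $k_im_i=0$, and $2(k_i+m_i)-1$ otherwise. Hence $\dim W=2n$, and the part of $W$ outside $D$ has smaller dimension.

The ambient space of $W$ is Cohen--Macaulay of dimension $4n$, so the $2n$ equations form a regular sequence. Push their Koszul complex forward to $\HH$ and take its sign part. By flatness, the result is a locally free resolution of $\KK$ of length $2n$. Since $\dim\KK\leq2n$, the Auslander--Buchsbaum formula shows that $\KK$ is Cohen--Macaulay and that every component of its support has dimension $2n$.

\subsubsection{Character at a fixed point}

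Write $J_{\mu}J_{\nu}=\sum_{\rho}A_{\rho}p_{\rho}/z_{\rho}$ and $J_{\lambda}=\sum_{\rho}B_{\rho}p_{\rho}/z_{\rho}$. The equations of $W$ span two permutation representations, of degrees $q$ and $t^{-1}$. On the alternating sum of their exterior powers, a permutation of cycle type $\rho$ has trace $\prod_i(1-q^{\rho_i})(1-t^{-\rho_i})$. The Koszul resolution and Frobenius reciprocity now give
\begin{align*}
K_p(\KK)=t^{-\eta(\mu)-\eta(\nu)-\eta(\lambda)}\sum_{\rho\vdash n}(-1)^{n-\ell(\rho)}\frac{A_{\rho}B_{\rho}}{z_{\rho}}\prod_i\frac{(1-q^{\rho_i})(1-t^{-\rho_i})}{(1-t^{\rho_i})^2}.
\end{align*}
Since $(1-t^{-r})/(1-t^r)=-t^{-r}$, the sum equals
\begin{align*}
(-1)^nt^{-n}\sum_{\rho}\frac{A_{\rho}B_{\rho}}{z_{\rho}}\prod_i\frac{1-q^{\rho_i}}{1-t^{\rho_i}}=(-1)^nt^{-n}\,G^{\lambda}_{\mu\nu}(q,t).
\end{align*}
This proves \eqref{K-formula}.

\subsubsection{Support when $m=0$}

Here $Z$ is the diagonal of $H_n\times H_n$. Over the reduced subschemes, $W$ is an $S_n$-torsor over the diagonal. The cycle of $\KK$ is therefore $Z+E$, where $E$ is effective and $T$-stable.

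By \eqref{K-formula} and orthogonality, $[\KK]_p=(-1)^n\delta_{\mu\lambda}\,j_{\lambda}$. This is also the multidegree of the diagonal, because its conormal space has the degrees \eqref{cotangent}. Thus $[E]_p=0$ at every fixed point.

Suppose that $E\neq0$. Choose a generic $\xi$ for which $x$ and $y$ both have positive degree. Every point of $\HH$ then has a $T$-fixed limit as $\tau\to0$. If a non-fixed point of $E$ tends to $p$ as $\tau\to\infty$, the closure of its orbit is a complete curve joining $p$ to another fixed point of $E$. The weight of an ample equivariant line bundle changes in a fixed direction along such curves. Taking this weight extremal, we find a fixed point $p$ of $E$ with $E^{-}=\{p\}$.

By Lemma \ref{lem-degen}, every component of $E$ through $p$ degenerates into $V^{+}$. Evaluated at $\xi$, its multidegree is a positive number times the product of the degrees of the coordinates $w_{-}$. These contributions cannot cancel, so $[E]_p\neq0$. This contradiction shows that $E=0$.

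\subsubsection{Support in general}

Write $W_k$ and $\KK_k$ for the scheme and sheaf of the previous step, with $n$ replaced by $k$. Over $D$, the union map identifies $W$ with $W_k\times W_m$, compatibly with $\Gamma$. So, where $I$ and $J$ have disjoint supports, $\KK$ is the direct image of $\KK_k\boxtimes\KK_m$ under
\begin{align*}
(I,I',J,J')\longmapsto(I,J,I'\cap J').
\end{align*}
By the previous step, on this open set $\KK$ is supported on $Z$ and has generic length one. By the dimension count, every component of the support meets this open set. This completes the proof of Theorem \ref{thm-sheaf}. \qed

\begin{cor}
\label{cor-mult}
If $(\mu,\nu,\lambda)$ is not a collision, then $f^{\lambda}_{\mu\nu}(q,t)=0$. In particular, every triple with $c^{\lambda}_{\mu\nu}>0$ is a collision. For a collision, $g^{\lambda}_{\mu\nu}$ is a signed sum of $\mult_p(Z)$ hook monomials.
\end{cor}

\begin{proof}
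The first two claims follow from \eqref{K-formula}. For the third, give every coordinate order one. Then $\gr\OO_Z$ is the ring of the tangent cone, whose degree is $\mult_p(Z)$, and Section \ref{sec-local} applies.
\end{proof}

\section{Positivity from attracting sets}

\subsection{Balanced triples}

Take $\xi$ with $\xi(q)=r>0$ and $\xi(t)=r'>0$. Then $w_{+}=u$ and $w_{-}=v$, so the sets $Z^{\pm}$ do not depend on $r$ and $r'$.

\begin{defn}
A collision is \emph{balanced} if $\dim Z^{+}\leq n$ and $\dim Z^{-}\leq n$.
\end{defn}

\begin{thm}
\label{thm-bal}
Let $(\mu,\nu,\lambda)$ be a balanced collision.
\begin{enumerate}[(a)]
\item $g^{\lambda}_{\mu\nu}(\alpha)$ is a non-empty sum of hook monomials, each made of $n$ upper and $n$ lower hooks. In particular $g^{\lambda}_{\mu\nu}\in\mathbb{N}[\alpha]$ and $c^{\lambda}_{\mu\nu}>0$.
\item $f^{\lambda}_{\mu\nu}(q,t)\geq0$ for $0<q,t<1$. The inequality is strict when $\log q/\log t$ is rational.
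\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{lem-degen}, the support of $\gr\OO_Z$ lies in $Z^{+}\times Z^{-}$, and it has dimension $2n$. Hence both factors have dimension exactly $n$. The cycle of $\gr\OO_Z$ is then a non-empty sum of products $Y_1\times Y_2$, where $Y_1$ and $Y_2$ are $n$-dimensional components of $Z^{+}$ and $Z^{-}$.

The multidegree of such a product is the product of the multidegrees of $Y_1\subset V^{+}$ and $Y_2\subset V^{-}$. Both have codimension $n$. So the first multidegree is a non-empty sum of products of $n$ weights $h^{*}$, and the second is a non-empty sum of products of $n$ weights $-h_{*}$. The resulting sign $(-1)^n$ cancels the one in Theorem \ref{thm-sheaf}. This proves (a).

For (b), put $q=z^{r}$ and $t=z^{r'}$ with $0<z<1$. Choose $\xi$-homogeneous systems of parameters $\phi_1,\dots,\phi_n\in\CC[u]$ for $Z^{+}$ and $\psi_1,\dots,\psi_n\in\CC[v]$ for $Z^{-}$. Let their degrees be $e_i>0$ and $-e'_i<0$. Each of these functions is its own initial form, and together they cut out the origin in $Z^{+}\times Z^{-}$. By Lemma \ref{lem-degen}, they are a system of parameters for $\OO_{Z,p}$, and hence for $\KK_p$.

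Since $\KK$ is Cohen--Macaulay, they form a regular sequence on $\KK_p$. Let $Q$ be the quotient, a non-zero module of finite length. Computing its class in two ways gives
\begin{align*}
K_p(\KK)\prod_{i=1}^{n}(1-z^{e_i})(1-z^{-e'_i})=\ch(Q)\prod_{s}(1-q^{a+1}t^{l})(1-q^{-a}t^{-l-1}).
\end{align*}
The right side is positive, since exactly $2n$ of its factors are negative. The product on the left has sign $(-1)^n$. By \eqref{K-formula} we get $G^{\lambda}_{\mu\nu}(q,t)>0$, and so $f^{\lambda}_{\mu\nu}(q,t)>0$. The remaining values of $(q,t)$ follow by continuity.
\end{proof}

A balanced triple with $c^{\lambda}_{\mu\nu}=2$ is worked out in Appendix \ref{app}.

\subsection{Triangular partitions}

Let $\gamma>0$. Call a partition \emph{$\gamma$-triangular} if each of its boxes satisfies
\begin{align*}
l<\gamma(a+1)\qquad\text{and}\qquad\gamma a<l+1.
\end{align*}
These are the triangular partitions of Bergeron and Mazin \cite{bm}, whose diagrams are cut out by a line. For example, staircases are $1$-triangular.

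\begin{thm}
\label{thm-tri}
Let $\mu,\nu,\lambda$ be $\gamma$-triangular and form a collision; this is so, for instance, if $c^{\lambda}_{\mu\nu}>0$. Then
\begin{align*}
f^{\lambda}_{\mu\nu}(t^{-\gamma},t)>0\quad\text{for all }t>0,\ t\neq1,\qquad\text{and}\qquad(-1)^ng^{\lambda}_{\mu\nu}(-\gamma)>0.
\end{align*}
If the three partitions are staircases, then $(-1)^ng^{\lambda}_{\mu\nu}(-1)=\mult_p(Z)$.
\end{thm}

\begin{proof}
At $\alpha=-\gamma$ we have $h^{*}(s)<0<h_{*}(s)$ for every box. Let $t>1$ and $q=t^{-\gamma}$. The degrees \eqref{cotangent} take the values $t^{h^{*}}$ and $t^{-h_{*}}$, which are all less than $1$. So the Hilbert series of $\gr\KK$ converges, and its sum is positive because $\KK_p\neq0$. That sum is $K_p(\KK)$ divided by a positive number. Hence $(-1)^nG^{\lambda}_{\mu\nu}>0$.

Now $c_{\mu}c_{\nu}$ has $n$ factors, all negative, while $c'_{\lambda}>0$. Therefore $f^{\lambda}_{\mu\nu}(t^{-\gamma},t)>0$. The case $t<1$ follows from the symmetry $f^{\lambda}_{\mu\nu}(q^{-1},t^{-1})=f^{\lambda}_{\mu\nu}(q,t)$.

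Finally, $[Z]_p$ is a sum of $\mult_p(Z)$ products of $2n$ weights. At $\alpha=-\gamma$ every weight is negative, so each product is positive. For staircases at $\alpha=-1$, every weight equals $-1$.
\end{proof}

\subsection{Unbalanced triples}

\begin{thm}
\label{thm-unbal}
For every $d\geq1$ there is a collision with $|\mu|=|\nu|=6d$ and $|\lambda|=12d$ such that $\dim Z^{+}\geq13d$.
\end{thm}

\begin{proof}
First take $d=1$. Let $F=F_3+F_4+F_5$, $A=A_2+A_3$ and $B=B_2+B_3$, where each summand is a form in $x,y$ of the indicated degree, and $F_3$ is coprime to $A_2B_2$. In the local ring at the origin, consider the ideals
\begin{align*}
I=(F,A),\qquad J=(F,B),\qquad K=(F,AB).
\end{align*}
Their ideals of lowest forms are $(F_3,A_2)$, $(F_3,B_2)$ and $(F_3,A_2B_2)$. Their colengths are therefore $6$, $6$ and $12$.

Replace $A$ and $B$ by $A+\sigma$ and $B+\sigma'$. Near the origin this gives flat families of complete intersections. For general small $\sigma,\sigma'$, the first two subschemes are disjoint and the third is their union. Hence $(I,J,K)\in Z$.

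We count the parameters. The ideals of lowest forms determine $F_3$, $A_2$ and $B_2$ up to scalars, which gives $3+2+2=7$ parameters. Now fix these three forms, and choose the other summands as follows.
\begin{enumerate}[{\bf 1.}]
\item Take $A_3$ in a fixed complement of $(F_3,A_2)$ in degree three, and $B_3$ in a fixed complement of $(F_3,B_2)$. Each complement has dimension $1$.
\item Take $F_4$ and $F_5$ in fixed complements of $(F_3,A_2B_2)$ in degrees four and five. These have dimensions $2$ and $1$.
\end{enumerate}
Different choices give different triples. Indeed, if two choices give the same ideal $K$, then the difference of the two polynomials $F$ lies in $K$. If this difference were non-zero, its lowest form would lie both in $(F_3,A_2B_2)$ and in a complement of it. The same argument with $I$ and $J$ recovers $A_3$ and $B_3$.

This gives a family of dimension at least $12$ supported at the origin. Translating along the line $y=0$ raises the dimension to at least $13$. For general $d$, take the union of $d$ such triples placed at distinct points of that line. The result lies in $Z$ and depends on at least $13d$ parameters.

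Every subscheme supported on $y=0$ tends to a monomial ideal as $\tau\to0$. There are finitely many fixed points, so one of them attracts a set of dimension at least $13d$.
\end{proof}

\section{Hook rules and Knutson--Tao puzzles}

\subsection{The size of a hook rule}

A puzzle rule for Jack polynomials in the spirit of \cite{ktw} and \cite{sta} would attach one hook monomial, or a few, to each puzzle. To measure how far this is from the truth we allow signs and arbitrary coefficients.

\begin{defn}
Let $\Lambda^{\lambda}_{\mu\nu}$ be the least value of $\sum_i|\kappa_i|$ over all expansions $g^{\lambda}_{\mu\nu}=\sum_i\kappa_iM_i$, where the $M_i$ are hook monomials and the $\kappa_i$ are real numbers.
\end{defn}

Corollary \ref{cor-mult} shows that such expansions exist and that $\Lambda^{\lambda}_{\mu\nu}\leq\mult_p(Z)$. For three staircases, every hook monomial has absolute value $1$ at $\alpha=-1$. In that case Theorem \ref{thm-tri} gives the equality $\Lambda^{\lambda}_{\mu\nu}=\mult_p(Z)$.

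\subsection{A lower bound}

\begin{thm}
\label{thm-hook}
Let $b\geq2$, $\lambda=\delta_b$ and $\mu=\delta_{b-1}$. There is a partition $\nu$ of $b$ such that
\begin{align*}
1\leq c^{\lambda}_{\mu\nu}\leq\sqrt{b!}\qquad\text{and}\qquad\mult_p(Z)\geq\Lambda^{\lambda}_{\mu\nu}\geq2^{b^2}\,b^{-13b}.
\end{align*}
In particular, $\Lambda^{\lambda}_{\mu\nu}$ is not bounded by any polynomial in $c^{\lambda}_{\mu\nu}$ and $|\lambda|$.
\end{thm}

\begin{proof}
The skew diagram $\lambda/\mu$ consists of $b$ isolated boxes. For every $\nu\vdash b$, the number $c^{\lambda}_{\mu\nu}$ therefore counts standard tableaux of shape $\nu$, and lies between $1$ and $\sqrt{b!}$.

Carlsson and Okounkov \cite{co} compute the matrix elements of a vertex operator between Jack polynomials. We take the value of their parameter for which the operator is multiplication by $\exp\big((1-\alpha^{-1})\sum_rp_r/r\big)$. By the Cauchy identity and Stanley's evaluation formula \cite{sta}, this series equals $\sum_{\nu}j_{\nu}^{-1}J_{\nu}\prod_{(i,j)\in\nu}(j\alpha-i)$. Their formula then reads
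\begin{align}
\label{ext}
\sum_{\nu}\frac{g^{\lambda}_{\mu\nu}(\alpha)}{j_{\nu}}\prod_{(i,j)\in\nu}(j\alpha-i)
=\prod_{s\in\lambda}\big(\alpha(a_{\lambda}(s)+1)+l_{\mu}(s)\big)\prod_{s\in\mu}\big(\alpha a_{\mu}(s)+l_{\lambda}(s)+1\big).
\end{align}
Here $a_{\kappa}(i,j)=\kappa_i-j$ and $l_{\kappa}(i,j)=\kappa'_j-i$, whether or not the box lies in $\kappa$.

Put $\alpha=-1+\epsilon$ with $\epsilon=b^{-3}$. A box of $\lambda$ with arm $a$ has $l_{\mu}=a-1$, and contributes the factor $-2+(a+1)\epsilon$. A box of $\mu$ with arm $a$ has $l_{\lambda}=a+1$, and contributes $2+a\epsilon$. There are $b^2$ boxes in all. So the right side of \eqref{ext} has absolute value at least
\begin{align*}
2^{b^2}\Big(1-\frac{1}{2b^2}\Big)^{b^2}\geq2^{b^2-1}.
\end{align*}

We now bound the left side. The upper hooks of $\lambda$ and $\mu$ have absolute value at most $1$. Their $b^2$ lower hooks are at most $1+b^{-2}$. Each of the $2b$ hooks of $\nu$ has absolute value at most $b$. Hence
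\begin{align*}
|g^{\lambda}_{\mu\nu}(\alpha)|\leq3\,b^{2b}\,\Lambda^{\lambda}_{\mu\nu}.
\end{align*}
A hook of $\nu$ has the form $e+e'\epsilon$, where $e$ and $e'$ are integers, not both zero, and $0\leq e'\leq b$. Its absolute value is at least $\epsilon$, so $|j_{\nu}|\geq b^{-6b}$. Also $\prod|j\alpha-i|\leq(b+1)^b\leq b^{2b}$, and there are at most $2^b$ partitions $\nu$. Combining these bounds,
\begin{align*}
2^{b^2-1}\leq3\cdot2^{b}\,b^{10b}\,\max_{\nu}\Lambda^{\lambda}_{\mu\nu}.
\end{align*}
Since $6\cdot2^b\leq b^{3b}$, the theorem follows.
\end{proof}

\section{Discussion}

We close with some limitations and questions.

{\bf 1.} Theorem \ref{thm-unbal} does not contradict Stanley's conjecture. It shows only that the conjecture cannot be proved by checking that every collision is balanced. At an unbalanced point the degeneration may contain terms of both signs, and a proof along these lines would have to compare them.

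{\bf 2.} Theorem \ref{thm-hook} concerns hook weights only. It excludes neither puzzles with more complicated weights, like the honeycombs of \cite{zj}, nor models with many more configurations than puzzles. Any Gr\"obner degeneration of the tangent cone of $Z$ gives a hook rule, and for three staircases this rule has the least possible size. It would be valuable to find one whose components are the states of an integrable model.

{\bf 3.} We know the sheaf $\KK$ much better than the structure sheaf of $Z$. We have not decided whether $Z$ itself is normal or Cohen--Macaulay.

\appendix

\section{An example of Theorem \ref{thm-bal}}
\label{app}

Let $\mu=\nu=(2,1)$ and $\lambda=(3,2,1)$, so that $c^{\lambda}_{\mu\nu}=2$. We show that this collision is balanced. The three partitions are self-conjugate, so by exchanging $x$ and $y$ it is enough to prove that $\dim Z^{+}\leq6$.

We use the cell decomposition of \cite{es}. A subscheme with coordinate ring $M$ has a limit as $\tau\to0$ if and only if it is supported on $y=0$. The limit, which we call its type, is the partition with rows $\dim y^{i-1}M/y^iM$. The subschemes of type $\kappa$ supported at one given point form an affine space $C_{\kappa}$ of dimension $|\kappa|-\kappa_1$.

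A point of $Z^{+}$ is a union of local triples $(I,J,K)$, supported at distinct points of the line. Each satisfies $IJ\subset K\subset I\cap J$. Its types $\mu^{\circ},\nu^{\circ},\lambda^{\circ}$ consist of some of the columns of $\mu,\nu,\lambda$, and $|\mu^{\circ}|+|\nu^{\circ}|=|\lambda^{\circ}|$. The position of each local triple is one parameter. It therefore suffices to show that the local triples at a given point form a set of dimension at most $|\lambda^{\circ}|-1$. Note that $C_{\mu^{\circ}}$ and $C_{\nu^{\circ}}$ have dimension at most one.

\begin{enumerate}[{\bf 1.}]
\item If $\lambda^{\circ}_1=1$, then $K$ is curvilinear. It determines $I$ and $J$, and the bound holds.
\item Suppose that $\lambda^{\circ}_1=3$, or that $\lambda^{\circ}_1=2$ and one of $C_{\mu^{\circ}},C_{\nu^{\circ}}$ is a point. Then the product of the three cells already satisfies the bound.
\item Up to exchanging $\mu^{\circ}$ and $\nu^{\circ}$, the remaining types are $(11,11,211)$ and $(11,21,221)$. Here the product of the cells is irreducible of dimension $|\lambda^{\circ}|$, so we need one point of it with $IJ\not\subset K$. Take $K=I_{\lambda^{\circ}}$ and $I=(x-y,y^2)$. In the first case take $J=I$; then $(x-y)^2\notin(x^2,xy,y^3)$. In the second take $J=(x^2-y,xy,y^2)$; then $(x-y)(x^2-y)\notin(x^2,xy^2,y^3)$.
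\end{enumerate}

The triple is thus balanced. Its structure constant is known \cite{mic2}:
\begin{align*}
g^{\lambda}_{\mu\nu}(\alpha)=6\alpha^4(1+2\alpha)(2+\alpha)(2+11\alpha+2\alpha^2),\qquad g^{\lambda}_{\mu\nu}(-1)=42.
\end{align*}
By Theorem \ref{thm-tri}, the variety $Z$ has multiplicity $42$ at this point. By Theorem \ref{thm-bal} and evaluation at $\alpha=-1$, the polynomial is a sum of exactly $42$ products of six upper and six lower hooks. No expansion in hook monomials has $\sum_i|\kappa_i|<42$, although there are only two puzzles.

\end{document}
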